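\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\aaa}{\mathbb A}
\newcommand{\laz}{\mathbb L}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cR}{\mathcal R}
\newcommand{\op}[1]{\operatorname{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{Torsion spaces without Milnor operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vishik has shown that, over any field $F$ of characteristic different from $p$, the algebraic versions of Mitchell's complexes provide compact torsion objects of $\SH(F)_{(p)}$ of all $p$-levels. We give a short proof, in which the level is read off from the action of the Steinberg projector on tuples of vectors over $\ff_p$. The argument applies to all $MGL$-modules of a given height, so the nilpotence of the lower $v_m$ on the $MGL$-motive follows formally.
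\end{abstract}

\section{Introduction}

The Balmer spectrum of finite $p$-local spectra is a chain whose points are the kernels of the Morava K-theories $K(m)$, see \cite{HS} and \cite[Corollary 9.5]{Bal}. To tell these points apart one needs, for each $n$, a finite spectrum which is killed by $K(m)$ exactly when $m<n$. The first such spectra were found by Mitchell \cite{Mit}. They are split off, by a Steinberg projector, from the quotient of a classical group by an elementary abelian $p$-subgroup $V$.

Vishik \cite{TS} carried this construction over to the Morel--Voevodsky category $\SH(F)$ of any field of characteristic different from $p$. His objects $X_{p,n}$ are used in \cite{DV} to separate the isotropic Morava points of the Balmer spectrum. His computation of the level passes through motivic cohomology. That cohomology is expressed in terms of Dickson invariants and compared with its topological counterpart, in order to import Mitchell's theorems on freeness over the algebra of Milnor operations. The level is then extracted from the Atiyah--Hirzebruch spectral sequence by an analysis of bidegrees. The prime $2$ and positive characteristic each need additional arguments.

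In this note we compute the level of the same objects directly. Let $e$ be the projector, and let $A$ be a cohomology theory of height $m$ with non-zero coefficients. After adjoining a $p$-th root of unity to $F$, we show that
$$
A^{*,*'}(V\backslash GL)\cdot e=0\iff A^{*,*'}(BV)\cdot e=0\iff e\cdot\ff_p[V^m]=0\iff m<n .
$$
The first equivalence holds because $V\backslash GL$ is an iterated sphere bundle over $BV$ with nilpotent Euler classes. The second compares two filtrations. The third is a few lines of linear algebra. This proves vanishing and non-vanishing together (Theorem \ref{main}). No Steenrod operations, Dickson invariants, spectral sequences or theorems of \cite{Mit} are used. In return, we learn nothing about the action of the Milnor operations on $X_{p,n}$.

Since $A$ need not be a Morava K-theory, we also recover Vishik's theorem on the action of $v_m$ on the $MGL$-motive, without weight structures or Landweber--Novikov operations (Theorem \ref{nilp}). As in \cite{TS}, the word ``torsion'' refers to the motive. We finish with a complement on torsion in $\SH(F)$ itself (Proposition \ref{strict}).

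Several ingredients have earlier sources. The spaces and projectors are those of Mitchell, with Vishik's modification for $p=2$. The tower of sphere bundles is classical, and is used in \cite[Lemma 3.3]{TS} to show that the $MGL$-motive is built from Tate motives. The middle equivalence is the algebraic form of Kuhn's observation \cite{Ku} that the topological $K(m)^*(BV)$ has the Brauer character of a permutation module; see also \cite[Section 2]{LS}, and \cite{HKR} for the general character theory. The vanishing of the lower Morava K-theories on the Steinberg summand of the topological $BV$ goes back to \cite{We} and \cite{MP}. A different family of examples is due to J.~Smith \cite[Appendix C]{Rav}; it was made motivic over $\cc$ by Joachimi \cite{Jo}.

\section{The spaces of Mitchell}

Fix a prime $p$, a field $F$ of characteristic different from $p$, and $n\geq 1$. We work in $\SH(F)_{(p)}$, and a \emph{module} means an $MGL_{(p)}$-module. For the cohomology theories represented by modules we use the projective bundle theorem, Chern classes and the Gysin sequence of a vector bundle, see \cite{De}. Since Thom classes are pulled back from the universal bundles, the Gysin sequence is natural in the bundle and is available over ind-smooth varieties too.

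The Lazard ring $\laz_{(p)}$ acts on every module. Its standard elements $v_0=p,v_1,v_2,\ldots$ satisfy
\begin{equation}\label{pseries}
[p](y)\equiv v_my^{p^m}+\text{higher powers of }y\pmod{v_0,\ldots,v_{m-1}},
\end{equation}
where $[p]$ is the $p$-series of the universal formal group law. We say that a module \emph{has height $m\geq 0$} if $v_0,\ldots,v_{m-1}$ act on it nilpotently and $v_m$ acts invertibly.

The rational motivic cohomology spectrum $H\qq$ has height $0$. For $m\geq1$, the Morava K-theory $K(m)$ is obtained from $MGL_{(p)}$ by coning off $p$ and all polynomial generators of $\laz_{(p)}$ except $v_m$, and then inverting $v_m$. It is non-zero, since the pure part of its coefficients is $\ff_p[v_m^{\pm1}]$, see \cite{Ho,LT}. It has height $m$, because $v_i^2$ acts as zero on $\op{Cone}(v_i)$. No multiplication on $K(m)$ will be needed.

Following \cite{TS}, a compact object $X$ has \emph{$p$-level $n$} if $K(m)\wedge X$ is zero for $1\leq m<n$ and non-zero for $m\geq n$. We call $X$ \emph{$p$-torsion} if its motive is annihilated by a power of $p$.

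\subsection{The projector}

Put $r=n$ if $p$ is odd, and $r=n+1$ if $p=2$. Let $V=\ff_p^r$, with basis $u_1,\ldots,u_r$, and let $G=GL(V)$. Denote by $B$, $U$ and $\Sigma$ the subgroups of upper triangular, upper unitriangular and permutation matrices. Let $\chi(g)=\pm1$ be the Legendre symbol of $\det g$ for odd $p$, and put $\chi=1$ for $p=2$. Define
$$
\beta=\sum_{b\in B}\chi(b)\,b,\qquad
e=\frac{1}{[G:U]}\;\beta\sum_{\sigma\in\Sigma}\op{sign}(\sigma)\chi(\sigma)\,\sigma\ \in\ \zz_{(p)}[G].
$$
With $\chi$ omitted, this formula defines Steinberg's idempotent \cite{St}. As $g\mapsto\chi(g)g$ is an automorphism of the group ring, $e$ is idempotent too. Multiplication by $e$ is therefore exact on representations of $G$ over $\zz_{(p)}$. In particular, $e$ kills a representation with a finite filtration if and only if it kills the associated graded.

\begin{lem}\label{sets}
For $m\geq0$, we have $e\cdot\ff_p[V^m]=0$ if and only if $m<n$.
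\end{lem}

\begin{proof}
Let $m<n$. It is enough to show that $\beta x=0$ for every tuple $x\in V^m$.

If $p$ is odd, choose a linear form $\lambda\neq0$ vanishing on the entries of $x$, and the least $i$ with $\lambda(u_i)\neq0$. The map $b(v)=v+t\lambda(v)u_i$ is upper triangular and fixes $x$. Its determinant $1+t\lambda(u_i)$ is a non-square for a suitable $t\in\ff_p$. Then $\beta x=\beta bx=-\beta x$.

If $p=2$, then $m+1<r$, so we can choose $\lambda\neq0$ vanishing on $u_1$ as well as on the entries of $x$. The map $v\mapsto v+\lambda(v)u_1$ is an element of order $2$ in $B$ fixing $x$. So the terms of $\beta x$ cancel in pairs.

Now let $m\geq n$, and take $x=(u_{r-n+1},\ldots,u_r,0,\ldots,0)$. Suppose that $b\sigma x=x$ with $b\in B$ and $\sigma\in\Sigma$. For $i>r-n$, the basis vector $\sigma u_i=b^{-1}u_i$ has non-zero $i$-th coordinate, so both $\sigma$ and $b$ fix $u_i$. For odd $p$ this covers all $i$. For $p=2$ it covers all $i\geq2$, and then $u_1$ is fixed automatically. Thus $b=\sigma=1$, and $x$ occurs in $ex$ with the coefficient $[G:U]^{-1}\neq0$.
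\end{proof}

The group $G$ acts on the right on functions and on cohomology. Let $t_1,\ldots,t_r$ be the coordinates on $V$. For $m\geq1$ and $q=p^m$, consider the representation
$$
S(m)=\ff_p[t_1,\ldots,t_r]/(t_1^q,\ldots,t_r^q).
$$

\begin{lem}[cf. \cite{Ku}]\label{trunc}
We have $S(m)\cdot e=0$ if and only if $m<n$.
\end{lem}

\begin{proof}
The $G$-set $V^m$ is isomorphic to $V\otimes\ff_q$. Hence the dual of $\ff_q[V^m]$ is the algebra $\ff_q[t_1,\ldots,t_r]/(t_i^q-t_i)$ of all functions $V\otimes\ff_q\to\ff_q$. The filtration by degree on this algebra has associated graded $S(m)\otimes\ff_q$. Now apply Lemma \ref{sets}.
\end{proof}

Let $d=p^r$, and let $R=F[V]$ be the $d$-dimensional permutation representation of the affine group $V\rtimes G$. It embeds this group into $GL(d)$. Then $G$ acts on the smooth variety $Y=V\backslash GL(d)$, and we put
$$
X_{p,n}:=e\cdot\Sigma^{\infty}Y_+ .
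$$
This is the object of \cite{TS}; for odd $p$, our $e$ is the projector denoted there by $e_{(p-1)/2}$.

\subsection{The classifying space}

Let $EV$ be the colimit over $N$ of the varieties of $N$-tuples of vectors spanning $R$. It is $\aaa^1$-contractible, and $GL(d)$ acts on it freely. So $BV=V\backslash EV$ is a model of the geometric classifying space of $V$ \cite[Section 4.2]{MV}. It carries an action of $G$ and a $G$-equivariant vector bundle $\cR=V\backslash(EV\times R)$. Write $c_i=c_i(\cR)\in MGL^{2i,i}(BV)$.

\begin{prop}\label{BV}
Suppose that $F$ contains a primitive $p$-th root of unity $\zeta$. Let $A$ be a module of height $m$, and $C=A^{*,*'}(\op{Spec}F)$. Then:
\begin{itemize}
\item[$(1)$] $c_1,\ldots,c_d$ act nilpotently on $A^{*,*'}(BV)$;
\item[$(2)$] $A^{*,*'}(BV)\cdot e=0$ if and only if $C=0$ or $m<n$.
\end{itemize}
\end{prop}

\begin{proof}
The characters $\zeta^{t_i}$ identify $V$ with $\mu_p^r$. Let $L_i$ be the corresponding line bundles on $BV$, and $y_i=c_1(L_i)$. Recall that $B\mu_p=(\aaa^\infty\setminus0)/\mu_p$ is the complement of the zero section in $O(p)$ over $\pp^\infty$, cf. \cite[Lemma 6.3]{Vo}. So $BV\simeq(B\mu_p)^r$ is reached from $(\pp^\infty)^r$ by $r$ punctured line bundles, with Euler classes $[p](y_1),\ldots,[p](y_r)$. The $A$-cohomology of $(\pp^\infty)^r$ is the module $C[[y]]$ of homogeneous power series in $y=(y_1,\ldots,y_r)$.

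Put $q=p^m$, $I=(v_0,\ldots,v_{m-1})$ and $C_k=I^kC/I^{k+1}C$. A power of $I$ kills $C$, so $C[[y]]$ has a finite filtration with factors $C_k[[y]]$. By (\ref{pseries}), on each factor $[p](y_i)$ acts as $y_i^q$ times an invertible series. Hence $[p](y_1),\ldots,[p](y_r)$ is a regular sequence on each factor. By the snake lemma it is regular on $C[[y]]$, and the filtration passes to the quotient. The Gysin sequences therefore give
$$
A^{*,*'}(BV)=C[[y]]\big/\big([p](y_1),\ldots,[p](y_r)\big),
$$
and this module has a finite filtration with factors $C_k[y]/(y_1^q,\ldots,y_r^q)$.

In particular, the $y_i$ act nilpotently. As a representation of $V$, the space $R$ is a sum of characters, so each of $c_1,\ldots,c_d$ is a power series in $y$ without constant term. This proves (1).

If $m=0$, then $A^{*,*'}(BV)=C$ with the trivial action of $G$. The augmentation of $e$ is an idempotent of $\zz_{(p)}$ which vanishes modulo $p$ by Lemma \ref{sets}. So it is zero, and (2) holds.

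Let $m\geq1$. The $k$-th term of our filtration is spanned by the products of monomials in $y$ with elements of $I^kC$. An element $g=(g_{ij})$ of $G$ fixes $C$ and sends $y_i$ to $c_1(\bigotimes_jL_j^{\otimes g_{ij}})$, which is $\sum_jg_{ij}y_j$ modulo $p$ and terms of higher degree in $y$. Thus our filtration, refined by the degree of monomials, is finite and $G$-stable, with associated graded
$$
\Big(\bigoplus_kC_k\Big)\otimes_{\ff_p}S(m).
$$
The first factor has trivial action, and it vanishes exactly when $C$ does. So (2) follows from Lemma \ref{trunc}.
\end{proof}

\subsection{The homogeneous space}

\begin{prop}\label{tower}
Under the assumptions of Proposition \ref{BV}, we have $A^{*,*'}(X_{p,n})=0$ if and only if $C=0$ or $m<n$.
\end{prop}

\begin{proof}
For $0\leq j\leq d$, let $W_j$ be the variety of linearly independent $j$-tuples in $R$, and put $Y_j=V\backslash(EV\times W_j)$. Forgetting the last vector gives a $G$-equivariant tower
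$$
Y_d\to Y_{d-1}\to\ldots\to Y_0=BV.
$$
Here $W_d=GL(d)$, and $(u,a)\mapsto(a^{-1}u,Va)$ identifies $Y_d$ with $EV\times Y$. So the $G$-map $Y_d\to Y$ is an $\aaa^1$-equivalence, and $A^{*,*'}(X_{p,n})=A^{*,*'}(Y_d)\cdot e$.

Over $Y_j$, the $j$ given vectors span a trivial subbundle $O^j$ of $\cR$, and $Y_{j+1}=\cR\setminus O^j$. This is an affine bundle over the complement of the zero section in $\cR/O^j$. The bundle $\cR/O^j$ is $G$-equivariant, of rank $k=d-j$, and has Euler class $c_k$. We get an exact sequence
$$
\ldots\to A^{*-2k,*'-k}(Y_j)\xrightarrow{\ c_k\ }A^{*,*'}(Y_j)\to A^{*,*'}(Y_{j+1})\to A^{*-2k+1,*'-k}(Y_j)\to\ldots
$$
whose maps commute with $G$ and with multiplication by $c_1,\ldots,c_d$. By Proposition \ref{BV}(1) and induction on $j$, these classes act nilpotently on every $A^{*,*'}(Y_j)$.

Now multiply the sequence by $e$. We see that $A^{*,*'}(Y_{j+1})\cdot e=0$ if and only if $c_k$ acts bijectively on $A^{*,*'}(Y_j)\cdot e$. As $c_k$ acts nilpotently, this happens if and only if $A^{*,*'}(Y_j)\cdot e=0$. Descending to $j=0$, we conclude by Proposition \ref{BV}(2).
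\end{proof}

It remains to remove the root of unity and to pass from cohomology to smash products.

\begin{prop}\label{smash}
Let $F$ be any field of characteristic different from $p$, and let $K$ be a module of height $m\geq0$. Then $K\wedge X_{p,n}=0$ if and only if $K=0$ or $m<n$.
\end{prop}

\begin{proof}
The degree $s$ of $F'=F(\zeta)$ over $F$ divides $p-1$. Realise $\op{Spec}F'$ as a closed point $z\in\aaa^1\subset\pp^1$. The Thom collapse map followed by the projection,
$$
\pp^1\to z_+\wedge\pp^1\to\pp^1,
$$
pulls the generator $c_1(O(1))$ of the reduced $MGL$-cohomology back to the class $[z]=c_1(O(s))=s\cdot c_1(O(1))$. So it acts on every module $N$ as multiplication by the unit $s$. Thus $N$ is a direct summand of $N\wedge z_+$, and $N$ vanishes if and only if it vanishes over $F'$. Applying this to $K$ and $K\wedge X_{p,n}$, we may assume that $\zeta\in F$.

For any spectrum $Z$, the internal Hom $A=\underline{\op{Hom}}(K,Z)$ is a module of height $m$, through the action on $K$. Its coefficients consist of the maps $K\to Z$ of all bidegrees, while $A^{*,*'}(X_{p,n})$ consists of the maps $K\wedge X_{p,n}\to Z$ of all bidegrees.

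If $m<n$, take $Z=K\wedge X_{p,n}$. Proposition \ref{tower} says that the identity of $Z$ is zero. If $m\geq n$ and $K\neq0$, take $Z=K$. The coefficients of $A$ contain $\op{id}_K\neq0$, so by the same proposition there is a non-zero map out of $K\wedge X_{p,n}$.
\end{proof}

\section{The results}

We arrive at the theorem of Vishik \cite[Theorem 3.1]{TS}.

\begin{thm}\label{main}
Let $p$ be a prime, $F$ a field of characteristic different from $p$, and $n\geq1$. Put $r=n$ for odd $p$ and $r=n+1$ for $p=2$, and let $V=(\zz/p)^r$. Then the direct summand $X_{p,n}$ of the suspension spectrum of the smooth variety $V\backslash GL(p^r)$ is a compact $p$-torsion object of $\SH(F)_{(p)}$. Its $p$-level is exactly $n$, over $F$ and over every extension of $F$.
\end{thm}

\begin{proof}
A direct summand of the suspension spectrum of a smooth variety is compact. Proposition \ref{smash} for $K=K(m)$ gives the level. For $K=H\qq$, it shows that the motive of $X_{p,n}$ vanishes when $p$ is inverted. Being compact, this motive is killed by a power of $p$. Finally, the construction commutes with field extensions.
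\end{proof}

Other choices of $K$ give \cite[Theorem 3.2]{TS}.

\begin{thm}\label{nilp}
The element $v_m$ acts nilpotently on the $MGL$-motive $M=MGL_{(p)}\wedge X_{p,n}$ if and only if $m<n$.
\end{thm}

\begin{proof}
Tensor products here are taken over $MGL_{(p)}$. If $v_m$ is nilpotent on $M$ and $m\geq1$, then $K(m)\wedge X_{p,n}=K(m)\otimes M=0$, and so $m<n$.

Conversely, let $0\leq m<n$, and assume by induction that $v_0,\ldots,v_{m-1}$ are nilpotent on $M$. The module $\big(\bigotimes_{i<m}\op{Cone}(v_i)\big)[v_m^{-1}]$ has height $m$. By Proposition \ref{smash},
$$
M[v_m^{-1}]\otimes\op{Cone}(v_0)\otimes\ldots\otimes\op{Cone}(v_{m-1})=0.
$$
A nilpotent self-map has zero cone only if the object is zero, so the cones can be removed one at a time. Hence $M[v_m^{-1}]=0$. As $M$ is compact, it is killed by a power of $v_m$.
\end{proof}

One may also ask whether a power of $p$ kills the identity map of the spectrum itself, and not only that of its motive. Let us call such a spectrum \emph{strictly torsion}. The following complement was not used above.

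\begin{prop}\label{strict}
For odd $p$, the object $X_{p,n}$ has a strictly torsion direct summand of $p$-level $n$. The object $X_{2,n}$ is strictly torsion if $n\geq2$ or if $F$ is not formally real. The object $X_{2,1}$ over $\rr$ is not strictly torsion.
\end{prop}

\begin{proof}
A compact object is strictly torsion if and only if it vanishes rationally. We use Morel's decomposition $\SH(F)[1/2]=\SH(F)^+\times\SH(F)^-$, in which $MGL[1/2]$ belongs to the first factor, and the following two facts.
\begin{itemize}
\item The category $\SH(F)^+_\qq$ is that of rational motives \cite[Theorems 16.1.4 and 16.2.13]{CD}.
\item The category $\SH(F)^-_\qq$ is zero if $F$ is not formally real. For $F=\qq$ or $\rr$, the rational chains on real points identify it with $D(\qq)$ \cite{Ba}.
\end{itemize}
By the first fact and Theorem \ref{main}, the plus part of $X_{p,n}\otimes\qq$ is zero. So for odd $p$ we can take the summand $X_{p,n}^+$.

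Let $p=2$. By the second fact, and since our object is defined over the prime field, it remains to prove that $e\cdot H_*(Y(\rr);\qq)=0$ if and only if $n\geq2$. We have
$$
Y(\rr)=\coprod_{v\in V}V\backslash T_v,\qquad T_v=\{a\in GL(d,\cc)\mid\bar a=va\}.
$$
By Hilbert's Theorem 90, each $T_v$ is non-empty, and so is a coset $aGL(d,\rr)$. The group $G$ permutes the $T_v$ as it permutes $V$. The stabiliser $G_v$ acts on $T_v\cong GL(d,\rr)$ by left translations. Its action on $H_*(T_v;\qq)$, and on the non-zero quotient $H_*(V\backslash T_v;\qq)$, therefore factors through $\pi_0GL(d,\rr)=\{\pm1\}$.

Thus $H_*(Y(\rr);\qq)$ is a sum of representations induced from characters $G_v\to\{\pm1\}$, and every orbit $Gv\subset V$ contributes. Such a representation has a lattice whose reduction modulo $2$ is $\ff_2[Gv]$, and reduction preserves the rank of $e$. Hence $e$ kills $H_*(Y(\rr);\qq)$ if and only if it kills $\ff_2[V]$. By Lemma \ref{sets}, this means $n\geq2$.
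\end{proof}

So Theorem \ref{main} holds with a strictly torsion summand, except possibly when $p=2$, $n=1$ and $F$ is formally real. The example over $\rr$ shows that, for the object constructed in \cite{TS}, torsion has to be understood in the sense of motives. In the exceptional case, the cone of multiplication by $2$ on $X_{2,1}$ is still a compact, strictly torsion object of level $1$.

\begin{thebibliography}{99}

\bibitem{Ba} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. \textbf{154} (2018), 883--917.

\bibitem{Bal} P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem{De} F.~D\'eglise, \emph{Around the Gysin triangle II}, Doc. Math. \textbf{13} (2008), 613--675.

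\bibitem{DV} P.~Du, A.~Vishik, \emph{On the Balmer spectrum of the Morel--Voevodsky category}, arXiv:2309.09077.

\bibitem{HKR} M.~J.~Hopkins, N.~J.~Kuhn, D.~C.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.

\bibitem{HS} M.~J.~Hopkins, J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem{Ho} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015), 173--226.

\bibitem{Jo} R.~Joachimi, \emph{Thick ideals in equivariant and motivic stable homotopy categories}, in: Bousfield classes and Ohkawa's theorem, Springer Proc. Math. Stat. \textbf{309}, 2020.

\bibitem{Ku} N.~J.~Kuhn, \emph{The Morava K-theories of some classifying spaces}, Trans. Amer. Math. Soc. \textbf{304} (1987), 193--205.

\bibitem{LS} I.~J.~Leary, B.~Schuster, \emph{On the $GL(V)$-module structure of $K(n)^*(BV)$}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997); arXiv:0711.5016.

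\bibitem{LT} M.~Levine, G.~S.~Tripathi, \emph{Quotients of $MGL$, their slices and their geometric parts}, Doc. Math., Extra Volume Merkurjev (2015), 407--442.

\bibitem{Mit} S.~A.~Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology \textbf{24} (1985), 227--248.

\bibitem{MP} S.~A.~Mitchell, S.~B.~Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology \textbf{22} (1983), 285--298.

\bibitem{MV} F.~Morel, V.~Voevodsky, \emph{$\aaa^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{Rav} D.~C.~Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies \textbf{128}, Princeton, 1992.

\bibitem{St} R.~Steinberg, \emph{Prime power representations of finite linear groups}, Canad. J. Math. \textbf{8} (1956), 580--591.

\bibitem{TS} A.~Vishik, \emph{On torsion spaces}, arXiv:2308.14318.

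\bibitem{Vo} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES \textbf{98} (2003), 1--57.

\bibitem{We} P.~J.~Welcher, \emph{Symmetric fiber spectra and $K(n)$-homology acyclicity}, Indiana Univ. Math. J. \textbf{30} (1981), 801--812.

\end{thebibliography}

\end{document}
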